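# Dark-resonance spectroscopy of condensate collective modes: From Ramsey fringes to exponentially narrow lines

Claude

*Autonomous unpublished manuscript*

## Abstract

The quadrupole and breathing frequencies of a trapped Bose–Einstein condensate are better resolved by two separated trap modulations than by one. However, the resulting Ramsey fringes narrow only as the inverse of the duration $T$, and anharmonicity displaces them. We remove both limitations within the nonlinear Thomas–Fermi variational equations, using the axial confinement as the only control. An explicit waveform produces a dark resonance located exactly at the hydrodynamic frequency. For weak modulation, its width decreases as $e^{-\kappa T}$, with $\kappa$ proportional to the modulation depth, while the oscillation of the cloud remains bounded. This holds for both modes at all but two trap anisotropies, and the exponent is optimal up to a constant factor. An echo version has an exponentially large response to detuning and, to first order, essentially no amplification of preparation noise. The same construction gives exact coherent control of both modes at every anisotropy.

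## 1. Introduction

The shape oscillations of a trapped Bose–Einstein condensate (BEC) reflect its confinement and its interactions [1]. Their usefulness as probes depends on how narrow a resonance can be made and on whether its center is the true mode frequency.

Machado, Madeira, Caracanhas, and Bagnato [2] compared a single modulation pulse (Rabi-like) with two separated pulses (Ramsey-like). Their numerical solutions of the variational equations gave widths of about $0.2\,\omega_r$ and $0.06$–$0.08\,\omega_r$, respectively, where $\omega_r$ is the radial trap frequency. Both widths are of order $1/T$. The lines also shift: at anisotropy $\lambda=2$, the breathing fringe lies at $3.71\,\omega_r$ instead of $3.59\,\omega_r$. Such nonlinear shifts are well known [3,4]. At the same anisotropy, coherent control by resonant pulses failed.

Faster narrowing is known in other systems. Kicked atoms show sub-Fourier resonances [5], with widths decreasing as a power of the pulse number [6]. Exponential precision has been predicted for modulated harmonic oscillators. In the scheme of Garbe et al. [7], it comes from an exponentially growing excitation number and is cut off by anharmonicity. In that of Kong, He, and Paris [8], the oscillator frequency itself grows exponentially. Neither treats a weakly driven anharmonic mode at bounded amplitude.

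In this work we obtain exponential narrowing, with no shift, in the full nonlinear equations of Ref. [2]. We use three established ideas. The first is inverse engineering of scaling equations [9–11], which for anisotropic condensates has been carried out with two or three independently controlled trap frequencies [10,11]. The second is differential flatness [12]. The third is parametric amplification followed by its reversal [13,14]. Our contributions are the exactly dark waveforms with one control, and bounds on their width and noise gain that hold for arbitrarily long durations.

Section 2 introduces the modes, and Sec. 3 the protocol. Section 4 derives the linewidth and a matching bound for other waveforms. Section 5 treats the echo, Sec. 6 treats coherent control, and Sec. 7 gives the conclusions and limitations.

## 2. Collective modes

Time is measured in units of $\omega_r^{-1}$, and $\lambda=\omega_z/\omega_r$. Let $x$ and $z$ be the radial and axial radii divided by their equilibrium values. When the axial spring constant is multiplied by $1+u(t)$, the variational equations [2,15] are

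$$
\ddot x+x=\frac1{x^3z},\qquad \ddot z+\lambda^2(1+u)z=\frac{\lambda^2}{x^2z^2}. \tag{1}
$$

They follow from

$$
L=\dot x^2+\frac{\dot z^2}{2\lambda^2}-x^2-\frac{1+u}{2}z^2-V,\qquad V=\frac1{x^2z}. \tag{2}
$$

To first order in $\xi=x-1$,

$$
z-1=-\ddot\xi-4\xi,\qquad \lambda^2u=D(i\partial_t)\xi,\qquad D(\nu)=\nu^4-(4+3\lambda^2)\nu^2+10\lambda^2. \tag{3}
$$

The positive zeros $\omega_Q<\omega_B$ of $D$ are the quadrupole and breathing frequencies. For $n\in\{Q,B\}$, the mode vectors and masses are

$$
e_n=(1,r_n),\qquad r_n=\omega_n^2-4,\qquad m_n=2+r_n^2/\lambda^2 .
$$

Equation (3) gives $r_Q+r_B=3\lambda^2-4$, $r_Qr_B=-2\lambda^2$, and $\omega_Q\omega_B=\sqrt{10}\,\lambda$.

Let $j$ be the mode to be measured, $\omega=\omega_j$ its frequency, and $k$ the other mode. We write $(x-1,z-1)=\sum_nq_ne_n$ and define

$$
\alpha_n=\sqrt{\frac{m_n\omega_n}{m_j\omega_j}}\left(q_n+\frac{i\dot q_n}{\omega_n}\right).
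$$

Thus $|\alpha_j|$ is the relative radial amplitude of mode $j$. We regard $\alpha\in\mathbb C^2$ as a vector in $\mathbb R^4$ and denote the unit vector of mode $j$ by $\mathbf 1_j$. Equation (1) becomes

$$
\dot\alpha=F(\alpha,u)=-i\Omega\alpha+u\,(f_0+F_1\alpha)+F_2(\alpha)+O(|\alpha|^3), \tag{4}
$$

where $\Omega=\mathrm{diag}(\omega_j,\omega_k)$, $f_0$ is constant, $F_1$ is real-linear, and $F_2$ is quadratic.

The flow linearized about any trajectory preserves the symplectic product $[v,s]=\mathrm{Im}(\bar v\cdot s)$. Time reversal acts as complex conjugation $R$, with $F(R\alpha,u)=-RF(\alpha,u)$.

## 3. Excitation protocol

Equation (1) can be inverted exactly, although there is only one control for two radii.

**Result 1 (exact dark waveforms).** *Let $x(t)$ be smooth, with $x>0$ and $\ddot x+x>0$. Define*

$$
z=\frac1{x^3(\ddot x+x)},\qquad U=\frac1{x^2z^3}-1-\frac{\ddot z}{\lambda^2z}. \tag{5}
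$$

*Then $(x,z)$ solves Eq. (1) with $u=U$. If $x=1$ outside a finite interval, $U$ vanishes outside it and returns an equilibrium condensate exactly to equilibrium.*

*Proof.* The two formulas are the two equations (1), solved for $z$ and for $u$. Wherever $x\equiv1$, they give $z\equiv1$ and $U\equiv0$. ∎

To scan the resonance, the waveform is played at an adjustable rate, $u(t)=U(\omega_{\rm exc}t/\omega)$. As a function of the phase $\omega_{\rm exc}t$, its shape requires $\lambda$ but not the absolute trap frequency. Taking the argument of $U$ as the time variable gives

$$
\dot\alpha=\left(1+\frac\delta\omega\right)F(\alpha,U(t)),\qquad \delta=\frac{\omega}{\omega_{\rm exc}}(\omega-\omega_{\rm exc}). \tag{6}
$$

The signal is the amplitude $\alpha_f(\delta)$ left after the sequence. By Result 1, $\alpha_f(0)=0$ to all orders in the drive. We call the designed trajectory $\alpha_0(t)$ and its oscillation amplitude $a$. The **width** $W$ is the length of the largest interval of detunings around zero on which $|\alpha_f|<a$.

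For comparison, an ideal Ramsey pair of opposite kicks gives $|\alpha_f|=2a|\sin(\delta T/2)|$. Then $W=2\pi/(3T)$ is the full width at half maximum of the dark fringe.

More generally, consider a harmonic mode of frequency $\omega+\delta$ under an additive force. Its deviation from $\alpha_0$ obeys $\dot y=-i(\omega+\delta)y-i\delta\alpha_0$. Every dark waveform with $|\alpha_0|\le a$ therefore satisfies the Fourier limit

$$
|\alpha_f|\le aT|\delta|,\qquad W\ge 2/T . \tag{7}
$$

To pass this limit, we insert into Eq. (5) a carrier and a weaker parametric pump:

$$
x(t)=1+\chi(t)\,[\,a\cos\omega t+b\sin\nu t\,],\qquad \nu=\omega_j+\omega_l,\quad l\in\{j,k\}. \tag{8}
$$

The modulation depth and our small parameter are

$$
A=\frac{|bD(\nu)|}{\lambda^2},\qquad \varepsilon=\max\left(\frac Aa,\frac{a^2}A\right).
$$

Note that $a\le\varepsilon^2$. One possible choice is $a=A^{2/3}$, for which $\varepsilon=A^{1/3}$.

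The envelope $\chi\in[0,1]$ is supported on an interval of length $T$. It equals one except on two ramps of fixed smooth shape and duration $\varepsilon/A$. Constants in $O(\cdot)$ may depend on $\lambda$ and on the fixed shapes, but **not on $a$, $A$, $\delta$, or $T$**.

Equations (3) and (5) give $U=\lambda^{-2}D(i\partial_t)\xi+O(a^2)$. Since $D(\omega)=0$ and the derivatives of $\chi$ are $O(A/\varepsilon)$,

$$
U=\frac{bD(\nu)}{\lambda^2}\chi\sin\nu t+O(\varepsilon A),\qquad \alpha_0=a\chi e^{-i\omega t}\mathbf 1_j+O(\varepsilon a). \tag{9}
$$

In particular, $|U|\le A[1+O(\varepsilon)]$ for any duration.

For these protocols we assume $\omega_B\ne2\omega_Q$, which also ensures $D(\nu)\neq0$. This excludes only the second-harmonic points $\lambda\approx0.683$ and $\lambda\approx1.952$ [3].

## 4. Variational dynamics

### 4.1 Parametric gain

Consider infinitesimal deviations $\tilde q_n$ from a designed trajectory. To first order in $\xi$, Eqs. (2) and (3) give

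$$
\ddot{\tilde q}_n+\omega_n^2\tilde q_n=-\frac1{m_n}\sum_{n'}\big[\Gamma_{nn'}(i\partial_t)\xi\big]\,\tilde q_{n'}, \tag{10}
$$

$$
\Gamma_{nn'}(\nu)=\frac{r_nr_{n'}D(\nu)}{\lambda^2}+V'''\big(e_n,e_{n'},(1,\nu^2-4)\big).
$$

At equilibrium, $(V_{xxx},V_{xxz},V_{xzz},V_{zzz})=(-24,-6,-4,-6)$.

For $n=n'=j$ and $\nu=2\omega$, set $r=r_j$ and use $\lambda^2=r(r+4)/(3r+2)$. The two terms of $\Gamma$ are then $6r(6r^2+23r+16)$ and $-12(2r^3+9r^2+11r+8)$. For $n\ne n'$, they are $-2D(\nu)$ and $10(\nu^2-4-\lambda^2)$. Hence

$$
\begin{aligned}
\Gamma_{jj}(2\omega)&=6(r_j+2)(2r_j^2+r_j-8),\\
\Gamma_{QB}(\omega_B\pm\omega_Q)&=\mp4\sqrt{10}\,\lambda\,\big(3\lambda^2-1\pm2\sqrt{10}\,\lambda\big).
\end{aligned} \tag{11}
$$

We call the pump **admissible** if $\Gamma_{jl}(\nu)\ne0$ and, when $l=j$, also $\omega_B\ne3\omega_Q$.

An admissible pump always exists. The choice $l=k$ fails only at $\lambda=(\sqrt{13}-\sqrt{10})/3$. There $r_Q\approx-3.95$, $r_B\approx0.011$, and $\omega_B/\omega_Q\approx8.6$, so $l=j$ works for both modes.

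For $\xi=b\sin\nu t$, the rotating amplitudes $y_n=e^{i\omega_nt}\tilde\alpha_n$ obey

$$
\dot y_n=-i\sum_{n'}\frac{b\,\Gamma_{nn'}(\nu)}{\sqrt{m_n\omega_nm_{n'}\omega_{n'}}}\,e^{i\omega_nt}\sin\nu t\;\mathrm{Re}\big(e^{-i\omega_{n'}t}y_{n'}\big).
$$

For an admissible pump, only the pair $(j,l)$ contributes to the time average. Choose the sign of $b$ so that $b\Gamma_{jl}<0$. The averaged equation is $\dot y=\kappa Sy$, where

$$
\kappa=\frac{\lambda^2|\Gamma_{jl}(\nu)|}{4|D(\nu)|\sqrt{m_j\omega_jm_l\omega_l}}\,A,\qquad (Sy)_j=-\bar y_l,\quad (Sy)_l=-\bar y_j, \tag{12}
$$

and $(Sy)_k=0$ if $l=j$. The real matrix $S$ is symmetric, with eigenvalues in $\{1,0,-1\}$.

**Table 1.** The ratio $\kappa/A$ from Eq. (12), at the anisotropies of Ref. [2].

| $\lambda$ | $\nu=2\omega_Q$ | $\nu=2\omega_B$ | $\nu=\omega_Q+\omega_B$ |
|---|---|---|---|
| 1/9 | 0.0088 | 0.00039 | 0.000011 |
| 1/2 | 0.052 | 0.0074 | 0.0033 |
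| 1 | 0 | 0.012 | 0.037 |
| 2 | 2.7 | 0.071 | 0.085 |

### 4.2 Detuned trajectories

We now return to the nonlinear Eq. (6). Assume $|\delta|\le\kappa$ and, provisionally,

$$
|\alpha(t)-\alpha_0(t)|\le4a\quad\text{for all }t. \tag{13}
$$

A Poincaré transformation $w=\alpha+h(\alpha)$, with $h$ quadratic, removes $F_2$ from Eq. (4) [16]. Its divisors are $\omega_n\pm\omega_{n'}\pm\omega_{n''}$, which are nonzero because $\omega_B\ne2\omega_Q$. The function $h$ is unique, so reversibility implies that it commutes with $R$. The transformed vector field is

$$
-i\Omega w+u(f_0+Gw)+\rho,\qquad \rho=O(|w|^3+|u||w|^2),\quad \partial_w\rho=O(|w|^2+|u||w|),
$$

with a constant real matrix $G$.

Let $w_0$ be the image of $\alpha_0$, and put $y=e^{i\Omega t}(w-w_0)$. Subtracting the equations for $w$ and $w_0$, and using Eq. (9), gives

$$
\dot y=\big[U(t)G(t)+O(a^2+|\delta|)\big]y+a\delta\,[\chi f+O(\varepsilon)], \tag{14}
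$$

where $G(t)=e^{i\Omega t}Ge^{-i\Omega t}$ and $f=-i\mathbf 1_j$.

Where $\chi=1$, the matrix $UG(t)$ is $A$ times a fixed trigonometric polynomial, plus $O(\varepsilon A)$. The mean of the leading term is $\kappa S$. To see this, take $a=0$. The linearized propagators in $w$ and in $\alpha$ then differ by factors $1+O(A)$. Their limits as $A\to0$ at fixed $At$ coincide, and so do their averaged generators.

We can therefore write $UG=\kappa S+A\dot H+O(\varepsilon A)$, with $H(t)$ bounded. For $\delta\neq0$, define

$$
Y=\frac{\kappa}{a\delta}(1-AH)\,y,
$$

and let $\tau$ be $\kappa$ times the time elapsed since the first ramp ended. Each ramp changes $Y$ by $O(\varepsilon)(1+|Y|)$. Between the ramps,

$$
\frac{dY}{d\tau}=(S+E)Y+f+e,\qquad \|E\|,\ |e|,\ |Y(0)|\le\eta,\qquad \eta=O\!\left(\varepsilon+\frac{|\delta|}\kappa\right). \tag{15}
$$

No term has been dropped: the nonlinear corrections are contained in $E(\tau)$ and $e(\tau)$.

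### 4.3 Resonance curves

**Result 2 (exponentially narrow, unshifted line).** *Fix $\lambda$ with $\omega_B\ne2\omega_Q$, either mode, and an admissible pump. There are constants $\varepsilon_0,\tau_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and every $T\ge\tau_0/\kappa$, the waveform defined by Eqs. (5) and (8) has*

$$
W=\kappa\exp\big[-\kappa T+O(1+\varepsilon\kappa T)\big]. \tag{16}
$$

*The only zero of the signal in this window is at $\omega_{\rm exc}=\omega_j$.*

*Proof.* Restrict to $|\delta|\le\delta_1=\kappa e^{-\kappa T/2}$. Then $\eta$ is as small as needed, and $\eta\kappa T=O(1+\varepsilon\kappa T)$.

Let $\Pi$ be the orthogonal projector onto the eigenvalue $1$ of $S$. Set $p=|\Pi Y|$ and $p_\perp=|(1-\Pi)Y|$. The unit vector $f$ is orthogonal to $\ker S$ and satisfies $|\Pi f|\ge1/\sqrt2$.

For $\eta=0$, Eq. (15) gives $p=|\Pi f|(e^\tau-1)$ and $p_\perp<1$. For small $\eta$, Gronwall's inequality therefore gives $|Y|<7$ on $[0,2]$ and $p(2)>4>p_\perp(2)$.

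As long as $p\ge4$ and $p\ge p_\perp$,

$$
|p'-p|\le2\eta p+\tfrac32,\qquad p_\perp'\le2\eta p+\tfrac32 .
$$

For $\eta<1/16$, both $p$ and $p-p_\perp$ increase. The two conditions thus persist for all later $\tau$. Moreover,

$$
(p-3)'\ge(1-2\eta)(p-3),\qquad (p+2)'\le(1+2\eta)(p+2).
$$

Integrating, using $p\le|Y|\le\sqrt2\,p$, and including the last ramp, we obtain

$$
|\alpha_f|=\frac{a|\delta|}{\kappa}\exp\big[\kappa T+O(1+\varepsilon\kappa T)\big],\qquad \max_t|\alpha-\alpha_0|\le2|\alpha_f|. \tag{17}
$$

It remains to justify assumption (13). Increase $|\delta|$ from zero, with either sign. The assumption cannot hold up to $\delta_1$, because Eq. (17) would then give $|\alpha_f|>4a$ for large $\tau_0$. By continuity, there is a first detuning at which $\max_t|\alpha-\alpha_0|=4a$.

Equation (17) holds up to that detuning and gives $|\alpha_f|\ge2a$ there. The level $|\alpha_f|=a$ is therefore reached within the range of validity of Eq. (17). Both assertions follow. ∎

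No other weak waveform can change the order of this exponent. Consider any dark waveform of duration $T$ with $|U|\le2A$ and $|\alpha_0|\le2a$. For $|\delta|\le A$, the subtraction leading to Eq. (14) gives

$$
|\dot y|\le CA|y|+Ca|\delta|
$$

while $|\alpha-\alpha_0|\le4a$. Gronwall's inequality yields $|\alpha-\alpha_0|\le C'(a|\delta|/A)e^{CAT}$. Hence

$$
W\ge (A/C')\,e^{-CAT}, \tag{18}
$$

with $C$ and $C'$ depending only on $\lambda$. Since $\kappa\propto A$, the exponent in Eq. (16) is optimal up to a constant factor in this class.

These arguments also cover other causes of detuning. Suppose the waveform is fixed, and a smooth perturbation of the potential in Eq. (2) shifts $\omega_j$ by $\delta$ at first order. In the perturbed normal coordinates, $F$ changes by

$$
\delta\,\big[-i\,\mathrm{diag}(1,\text{const})\,\alpha+O(|\alpha|^2+|u|)\big].
$$

This again gives Eq. (14).

## 5. Echo protocol

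The pump in Eq. (8) also amplifies any excitation present initially. To avoid this, we reverse it halfway through the sequence. On $[-T/2,T/2]$, take

$$
x=1+\chi(t)\big[a\cos\omega t+b\,\theta(t)\sin(2\omega|t|-\varphi)\big]+c\,\psi(t). \tag{19}
$$

The functions $\chi$, $\theta$, and $\psi$ are smooth and even. The switch $\theta$ vanishes for $|t|\le1$ and equals one for $|t|\ge2$. The function $\psi$ is the product of a nonzero, nonnegative, even bump supported in $[-1,1]$ and

$$
g(t)=\sum_\pm\Gamma_{QB}(\omega_B\pm\omega_Q)\cos(\omega_B\pm\omega_Q)t .
$$

By Eq. (11), $g$ is not identically zero.

Reversing the pump does not reverse the anharmonicity, and any mismatch between the two halves is amplified exponentially. The constants $\varphi$ and $c$ are used to cancel this amplification exactly.

**Result 3 (exponential response without noise amplification).** *Suppose $\Gamma_{jj}(2\omega)\ne0$ and $2\omega_k/\omega_j$ is not an integer. For sufficiently small $\varepsilon$, there are $\varphi=O(\varepsilon)$, $c=O(A)$, and $\kappa_*=\kappa[1+O(\varepsilon)]$, all independent of $T$, with the following property. For every $T\ge1/\kappa$, the waveform defined by Eqs. (5) and (19) is exactly dark and satisfies $|U|=O(A)$. At zero detuning and zero initial amplitude $\alpha_i$,*

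$$
\left\|\frac{\partial\alpha_f}{\partial\alpha_i}\right\|\le1+O(\varepsilon),\qquad
\left|\frac{\partial\alpha_f}{\partial\delta}\right|\ge[1-O(\varepsilon)]\,\frac{2a}{\kappa_*}\big(e^{\kappa_*T/2}-1\big). \tag{20}
$$

The hypotheses exclude only a discrete set of anisotropies. They hold for all cases in Ref. [2] except the quadrupole mode at $\lambda=1$.

*Proof.* Darkness follows from Result 1, and the bound on $U$ follows as in Eq. (9). We prove Eq. (20) in four steps.

*(i) Floquet basis.* Between the first ramp and $t=-2$, the trajectory has period $t_p=2\pi/\omega$. By Eq. (14), its one-period matrix in the $w$ variables is an $O(A)$ perturbation of $\mathrm{diag}(1,e^{-i\omega_kt_p})$. In the rotating frame, the $jj$ block is

$$
y\mapsto y+\kappa t_p\,e^{-i\varphi}\bar y+O(\varepsilon A)\,y .
$$

The unperturbed blocks have disjoint spectra. A similarity transformation $1+O(A)$ therefore decouples them, changing the diagonal blocks by $O(A^2)$.

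The $j$ block has real eigenvalues $1\pm\kappa t_p[1+O(\varepsilon)]$. Its eigenvectors are within $O(\varepsilon)$ of $e^{-i\varphi/2}$ and $ie^{-i\varphi/2}$. The $k$ block has two simple nonreal eigenvalues, because $2\omega_k/\omega_j$ is not an integer.

The spectrum of a real symplectic matrix is invariant under $\mu\mapsto1/\bar\mu$. Thus, in a basis within $O(\varepsilon)$ of an orthonormal one, the period matrix is exactly

$$
\Lambda=\mathrm{diag}\big(e^{\kappa_*t_p},\ \text{a plane rotation},\ e^{-\kappa_*t_p}\big).
$$

Let $v(t)$ be the growing Floquet solution, continued through the whole sequence. At $t=-2$, its rotating-frame components can be normalized to $e^{-i\varphi/2}+O(\varepsilon)$ and $O(A)$, continuously in $\varphi$.

*(ii) Tuning.* Consider the rectangle $|\varphi|\le K\varepsilon$, $|c|\le KA$. Propagation from $-2$ to $0$ gives

$$
\mathrm{Im}\,v_j(0)=-\varphi/2+O(\varepsilon),\qquad \mathrm{Im}\,v_k(0)=\gamma c+O(A). \tag{21}
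$$

The error constants are independent of $K$ once $\varepsilon$ is small in terms of $K$. Indeed, the terms $c^2$, $ca$, and $c(|\varphi|+\varepsilon)$ are then smaller than $A$, and $|c|<\varepsilon$.

The constant $\gamma$ comes from the part of $\int UG\,dt$ linear in $c$, so it can be calculated at $a=b=0$. The transformation $h$ does not affect it, since $h$ commutes with $R$ and $\alpha_0(0)$ is real. Thus $\gamma c$ is a positive multiple of the velocity obtained from Eq. (10) with $\xi=c\psi$ and $\tilde q_j=\cos\omega t$:

$$
\dot{\tilde q}_k(0)=-\frac c{m_k}\int_{-1}^0\cos\omega_kt\,\cos\omega t\;\Gamma_{QB}(i\partial_t)\psi\,dt=-\frac c{4m_k}\int_{-1}^1\psi g\,dt .
$$

The second equality uses evenness and integration by parts. The last integral is positive, so $\gamma\ne0$.

For a large fixed $K$, each function in Eq. (21) has opposite signs on the corresponding opposite sides of the rectangle. By the Poincaré–Miranda theorem, they have a common zero. We fix $(\varphi,c)$ there and return to the $\alpha$ variables. Now $Rv(0)=v(0)$, and reversibility gives $v(-t)=Rv(t)$. Floquet periodicity and the ramp estimate then imply, uniformly over the sequence,

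$$
v(t)=e^{-\kappa_*|t|}\big[e^{-i\omega t}\mathbf 1_j+O(\varepsilon)\big]. \tag{22}
$$

*(iii) Response to the initial state.* The linearized propagator of the first half is $N=C_1\Lambda^nC_0$, where $n$ counts complete periods. The matrices $C_0$ and $C_1$ contain the ramp, the remaining bounded time intervals, and the changes of basis. Both are within $O(\varepsilon)$ of orthogonal matrices. By reversibility, the full propagator is

$$
RN^{-1}RN=RC_0^{-1}\big(\Lambda^{-n}Z\Lambda^n\big)C_0,\qquad Z=C_1^{-1}RC_1 .
$$

The reflection $R$ fixes $v(0)$ and reverses the symplectic product. It therefore preserves the symplectic complement of $v(0)$. That complement is spanned by the growing direction and the rotation plane, because Floquet vectors are symplectically orthogonal unless their multipliers have product one.

Consequently, $Z$ is block upper triangular, with blocks of sizes $1,2,1$. Since it is also nearly orthogonal, its off-diagonal blocks are $O(\varepsilon)$. Conjugation by $\Lambda^n$ contracts these blocks and preserves the norms of the diagonal ones. This proves the first bound.

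*(iv) Response to detuning.* The derivative $s=\partial\alpha/\partial\delta$ starts from zero and solves $\dot s=(\partial_\alpha F)s+\dot\alpha_0/\omega$. Here $\dot\alpha_0/\omega=-ia\chi e^{-i\omega t}\mathbf 1_j+O(\varepsilon a)$. By Eq. (22),

$$
\frac{d}{dt}[v,s]=[v,\dot\alpha_0/\omega]=-a\,e^{-\kappa_*|t|}\,[\chi+O(\varepsilon)] .
$$

Integration over the sequence gives

$$
\big|[v,s]\big|_{t=T/2}=\frac{2a}{\kappa_*}\big(1-e^{-\kappa_*T/2}\big)[1+O(\varepsilon)].
$$

The second bound follows from $|[v,s]|\le|v||s|$ and $|v(T/2)|=e^{-\kappa_*T/2}[1+O(\varepsilon)]$. ∎

To compare precisions, let each quadrature carry independent preparation and detection noise with variances $\sigma_i^2$ and $\sigma_d^2$. Estimate $\delta$ by projecting the measured $\alpha_f$ onto $s(T/2)$. To first order in the noise, the frequency uncertainty satisfies

$$
\Delta\omega\le[1+O(\varepsilon)]\,\frac{\sqrt{\sigma_i^2+\sigma_d^2}}{aT}\;\frac{\kappa_*T/2}{e^{\kappa_*T/2}-1}. \tag{23}
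$$

By Eq. (7), the first fraction is the best uncertainty of an ideal Ramsey sequence with the same amplitude and duration. The second fraction is the improvement, about $1/29$ at $\kappa_*T=10$. It applies to both sources of noise.

## 6. Coherent control of collective modes

Equation (5) also solves the state-preparation problem without a truncation to three levels.

**Result 4 (exact control).** *For every $\lambda>0$ and every $T>\pi$, any two states of Eq. (1) with positive radii are connected in time $T$ by a smooth axial modulation. For $T<\pi$, some states cannot be reached from equilibrium.*

*Proof.* By Eq. (5), a state is equivalent to values of $(x,\dot x,\ddot x,x^{(3)})$ with $x>0$ and $\ddot x+x>0$. Let $x_0$ be the polynomial of degree at most seven matching these values at $0$ and $T$. It satisfies both inequalities near the endpoints.

Choose $T'\in(\pi,T)$. Extend $\sin(\pi t/T')$ by zero outside $[0,T']$, and convolve it with a smooth bump that is positive on $(0,T-T')$ and zero elsewhere. The result $\beta$ is positive on $(0,T)$ and vanishes to all orders at the endpoints. The corners of the truncated sine contribute positive delta functions to its second derivative, so

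$$
\ddot\beta+\beta\ge(1-\pi^2/T'^2)\,\beta .
$$

For large $\mu$, the function $x=x_0+\mu\beta$ therefore satisfies both inequalities on $[0,T]$. Equation (5) supplies the control.

Conversely, for $T<\pi$, every trajectory starting at equilibrium obeys

$$
x(T)\cos T-\dot x(T)\sin T=1-\int_0^T(\ddot x+x)\sin t\,dt<1 .
$$

This excludes targets with sufficiently negative $\dot x$. ∎

Distant targets may require strong or expulsive axial potentials. For states near equilibrium, $x_0$ alone suffices, and the control is of the order of their amplitudes.

If $\omega_k/\omega_j$ is not an integer, Lyapunov's center theorem [17] provides a family of exactly periodic free oscillations that continue mode $j$. Result 4 prepares any of them, with no subsequent beating. This includes both modes at $\lambda=2$, where the resonant pulses of Ref. [2] failed.

## 7. Conclusions

Within the variational equations used to compare Rabi and Ramsey excitation, one weak axial modulation yields a dark line with no nonlinear shift and a width exponentially small in the duration. The echo turns the amplification into a precision gain against both preparation and detection noise. The underlying inversion also controls the two modes exactly in any time longer than half a radial trap period.

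These results have the following limits.

- Equation (1) omits damping and the other condensate modes. Errors in the model or the waveform can be amplified like a detuning and would appear as systematic errors.
- Equation (23) is first order in the noise. Fluctuations are stretched by $e^{\kappa_*T/2}$ at the midpoint, so finite noise limits the useful duration.
- We have not evaluated $\varepsilon_0$. The weak-drive condition becomes restrictive near the excluded resonances, one of which is close to $\lambda=2$.
- The advantage requires $\kappa T$ above order one. For the quadrupole mode at $\lambda=1/2$, with $A=0.05$ and $\omega_r=2\pi\times200$ Hz, Eq. (12) gives $\kappa^{-1}\approx0.3$ s. This is longer than the excitation sequences of Ref. [2].

## Data availability statement

No experimental or simulation data were generated. Table 1 contains evaluations of Eq. (12).

## References

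1. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
2. L. A. Machado, L. Madeira, M. A. Caracanhas, and V. S. Bagnato, arXiv:2411.03939.
3. F. Dalfovo, C. Minniti, and L. P. Pitaevskii, Phys. Rev. A **56**, 4855 (1997).
4. E. R. F. Ramos, L. Sanz, V. I. Yukalov, and V. S. Bagnato, arXiv:0704.1953.
5. P. Szriftgiser, J. Ringot, D. Delande, and J. C. Garreau, Phys. Rev. Lett. **89**, 224101 (2002).
6. I. Talukdar, R. Shrestha, and G. S. Summy, arXiv:1004.0683.
7. L. Garbe, O. Abah, S. Felicetti, and R. Puebla, arXiv:2112.11264.
8. N. Kong, Q. He, and M. G. A. Paris, arXiv:2606.15108.
9. J. G. Muga, X. Chen, A. Ruschhaupt, and D. Guéry-Odelin, arXiv:0910.2992.
10. J.-F. Schaff, P. Capuzzi, G. Labeyrie, and P. Vignolo, arXiv:1105.2119.
11. C. Mishra, T. Busch, and T. Fogarty, arXiv:2411.18861.
12. M. Fliess, J. Lévine, P. Martin, and P. Rouchon, Int. J. Control **61**, 1327 (1995).
13. B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A **33**, 4033 (1986).
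14. S. C. Burd et al., Science **364**, 1163 (2019).
15. Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).
16. V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, 2nd ed. (Springer, 1988).
17. K. R. Meyer, G. R. Hall, and D. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 2nd ed. (Springer, 2009).
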